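\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\DM}{\mathcal{DM}^{\infty}}
\newcommand{\BVA}{BV_{\A}}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\LLN}{\mathcal{L}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Locality and the Gauss--Green theorem]
{Locality of Anzellotti's pairing \\ and a short proof of the Gauss--Green theorem}
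\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gauss--Green formula of Crasta and De Cicco for a
bounded divergence--measure field $\A$, a $BV$ function $u$ and a set of finite
perimeter. The boundary terms are identified using only the linearity of the
pairing $(\A,Du)$ in $u$ and the inequality $|(\A,Du)|\le\|\A\|_\infty|Du|$.
No blow-up of the field and no coarea formula are needed. The decomposition
theorem for the pairing is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

A bounded vector field $\A$ whose divergence is a measure can be multiplied by
the gradient of a $BV$ function $u$, although $\A$ may be undefined on the set
where $Du$ is concentrated. This product was introduced by Anzellotti
\cite{Anz} and extended by Chen and Frid \cite{CF}. It is given by
\begin{equation}\label{f:pair}
(\A,Du):=\Div(u\A)-u^*\Div\A ,
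\end{equation}
where $u^*$ is the precise representative of $u$.

One of its main uses is integration by parts on a bounded set $E$ of finite
perimeter. Crasta and De Cicco \cite[Theorem~5.1]{CD} established the formulas
\begin{gather}
\int_{E^1}u^*\,d\Div\A+\int_{E^1}(\A,Du)
=-\int_{\partial^*E}\alpha^+u^+\,d\hh, \label{f:GG1}\\
\int_{E^1\cup\partial^*E}u^*\,d\Div\A+\int_{E^1\cup\partial^*E}(\A,Du)
=-\int_{\partial^*E}\alpha^-u^-\,d\hh. \label{f:GG2}
\end{gather}
Here $E^1$ is the set of points where $E$ has density one, the reduced boundary
$\partial^*E$ is oriented by the interior normal, $u^\pm$ are the traces of $u$,
and $\alpha^\pm$ are the normal traces of $\A$ in the sense of Ambrosio, Crippa
and Maniglia \cite{ACM}. For $u\equiv1$ the result goes back to Vol'pert
\cite{Vol} when $\A\in BV$, and to Chen--Torres \cite{CT}, \v{S}ilhav\'y
\cite{Sil} and Chen--Torres--Ziemer \cite{CTZ} in general. Direct proofs of that
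case can be found in \cite{CP,Sil2}.

The difficulty lies in identifying the boundary terms. The proof in \cite{CD}
relies on two blow-up arguments: one for the locality of normal traces
\cite[Proposition~3.2]{ACM}, and one for the traces of the product $u\A$
\cite[Proposition~3.1]{CD}. It also goes through a coarea formula, a chain rule
and a formula for $(v\A,Du)$ \cite[Section~4]{CD}. The recent extension to
continuous Riemannian metrics by Gatti \cite{Gat} follows the same scheme. One
can bypass the last three formulas by applying the theorem for $u\equiv1$ to the
field $u\A$. That route still requires three separate results: the theorem for
$u\equiv1$, the locality of traces, and the formula for the traces of a product.

\smallskip
The purpose of this paper is to replace all of these by one elementary
observation (Lemma~\ref{l:key}): for a Borel set $B$ and a Borel function $f$,
\begin{equation}\label{f:key}
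Dv=f\,Dw\ \text{ on }B
\qquad\Longrightarrow\qquad
(\A,Dv)=f\,(\A,Dw)\ \text{ on }B .
\end{equation}
To prove it, we apply the inequality $|(\A,Du)|\le\|\A\|_\infty|Du|$ to
$u=v-cw$ on the part of $B$ where $f$ is close to the constant $c$.

On the boundary of a $C^1$ domain $G$, the gradient of every $BV$ function is a
multiple of $D\chi_G$. Moreover, normal traces are defined precisely in terms of
$\Div(\chi_G\A)$. Hence \eqref{f:key} gives
\[
\Div(v\A)=(\alpha^+v^+-\alpha^-v^-)\,\hh
\]
on every oriented rectifiable set (Proposition~\ref{p:jump}). Choosing
$v=\chi_Eu$ and $v=u$ leads to \eqref{f:GG1} and \eqref{f:GG2}.

\smallskip
Several ingredients have earlier sources. The basic inequality and its proof by
mollification come from \cite{Anz,CF}. Deriving Gauss--Green formulas from the
vanishing of the total divergence of a compactly supported field is Vol'pert's
method, as in \cite{CP,CD}, and unbounded functions are treated by truncation in
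\cite{CD} too. The principle that the density of the pairing depends only on the
direction of $Du$ is the closest relative of \eqref{f:key}. It appears, in
connection with the coarea formula, in \cite[Proposition~2.7]{Anz},
\cite[Theorem~4.2]{CD} and \cite[Section~5]{CDM}; the last paper obtains it
from smooth approximations of $\A$. Comi and Magnani \cite{CM} have already
proved the locality of normal traces without blow-up, by means of Leibniz rules
for $\chi_E\A$. Finally, our proof of \eqref{f:key} is the usual step function
argument by which a pointwise bounded linear map commutes with multiplication by
functions, familiar from the theory of normed modules \cite{Gig}. Our
contribution is to notice that \eqref{f:key} is available before any theory of
traces, and that the Gauss--Green theorem follows directly from it.

\smallskip
In Section~\ref{s:prel} we list the textbook facts on $BV$ functions that we
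use. No result on divergence--measure fields is assumed: the two classical ones
that we need are proved there. In Section~\ref{s:loc} we prove \eqref{f:key},
compute the pairing on rectifiable sets, and recover the decomposition of
\cite[Theorems~3.3 and~4.12]{CD}. In Section~\ref{s:GG} we prove
\eqref{f:GG1}--\eqref{f:GG2} under the hypotheses of \cite{CD}. For unbounded
$u$ these hypotheses do not ensure that the boundary integrals exist in the
sense of Lebesgue (Example~\ref{e:pv}). We show that the formulas hold whenever
they do, and that they always hold with the integrals taken as limits of
truncations.

\section{Preliminaries}\label{s:prel}

A relation between measures holds \emph{on} a Borel set $B$ if it holds for
their restrictions to $B$. We fix a family $\rho_\eps$ of nonnegative radial
mollifiers, and we set $T_k(s):=\max\{-k,\min\{s,k\}\}$.

\subsection{$BV$ functions and sets of finite perimeter}

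Our notation is that of \cite{AFP}. In particular $S_u$, $J_u$ and
$\widetilde u$ are the approximate discontinuity set, the jump set and the
approximate limit of $u$, and $Du=D^au+D^ju+D^cu$ with $D^au=\nabla u\,\LLN$.
By a rectifiable set we mean a countably $\hh$-rectifiable Borel set. The
one-sided limits $u^\pm(x)$ in the direction of a unit vector $\nu$ are defined,
when they exist, by
\[
\lim_{r\to0}r^{-N}\int_{\{y\in B_r(x):\ \pm(y-x)\cdot\nu>0\}}
|u(y)-u^\pm(x)|\,dy=0 ,
\]
and in that case $u^*(x)=(u^+(x)+u^-(x))/2$. Let $u\in BV(\R^N)$.

\begin{itemize}
\item[(B1)] At $\hh$-a.e.\ point, $u$ has one-sided limits in some direction and
$\rho_\eps*u\to u^*$. The set $J_u$ is rectifiable and $|Du|\ll\hh$
\cite[Lemma~3.76, Theorem~3.78, Corollary~3.80]{AFP}.

\item[(B2)] If $\Sigma$ is a rectifiable set oriented by $\nu$, the one-sided
limits $u^\pm$ in the direction $\nu$ (the \emph{traces} of $u$) exist
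$\hh$-a.e.\ on $\Sigma$, and $Du=(u^+-u^-)\,\nu\,\hh$ on $\Sigma$
\cite[Theorem~3.77]{AFP}.

\item[(B3)] If $E$ has finite perimeter, then $\partial^*E$ is rectifiable and
is oriented by the interior normal $\nu_E$. One has
$D\chi_E=\nu_E\,\hh\res\partial^*E$, and $\chi_E^+=1$, $\chi_E^-=0$ on
$\partial^*E$. At $\hh$-a.e.\ point outside $\partial^*E$ the density of $E$ is
$0$ or $1$ \cite[Theorems~3.59 and~3.61]{AFP}.
\end{itemize}

We also use two elementary facts: $BV\cap L^\infty$ is an algebra, and
$T_k(u)\in BV$ with $|DT_k(u)|\le|Du|$. By their definition, one-sided limits
commute with $T_k$ and with products of bounded functions.

\subsection{Divergence--measure fields}\label{ss:dm}

The space $\DM$ consists of the fields $\A\in L^\infty(\R^N,\R^N)$ such that
$\Div\A$ is a finite measure, and $\DM_\loc(\Omega)$ is its local version in an
open set $\Omega$. The following fact \cite[Proposition~3.1]{CF} gives a meaning
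to $u^*\Div\A$.

\begin{lemma}\label{l:ac}
If $\A\in\DM$, then $|\Div\A|\ll\hh$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. By inner regularity, it suffices to show that
$\Div\A(K)=0$ for every compact $\hh$-null set $K$. Cover $K$ by finitely many
balls $B_{r_i}(x_i)$ with $x_i\in K$ and $\sum_ir_i^{N-1}<\delta$. The Lipschitz
functions $\varphi_\delta(x):=\max_i\min\{1,(2-|x-x_i|/r_i)_+\}$ converge
pointwise to $\chi_K$ as $\delta\to0$, and
$\|\nabla\varphi_\delta\|_{L^1}\le C_N\delta$. Hence
$\Div\A(K)=-\lim_{\delta\to0}\int\A\cdot\nabla\varphi_\delta\,dx=0$.
\end{proof}

Our theorems concern pairs $\A,u$ such that
\begin{equation}\label{f:hyp}
\A\in\DM_\loc(\Omega),\qquad u\in BV_\loc(\Omega),\qquad
u^*\in L^1_\loc(\Omega,|\Div\A|).
\end{equation}
They are local, or involve only a neighborhood of a compact set. We may
therefore multiply $\A$ and $u$ by a cut-off function
$\zeta\in C_c^\infty(\Omega)$. This preserves \eqref{f:hyp}, because
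$\Div(\zeta\A)=\zeta\Div\A+\A\cdot\nabla\zeta\,\LLN$. Accordingly, in all proofs
and auxiliary statements we assume that $\A\in\DM$, we set $M:=\|\A\|_\infty$,
and we work in the vector space
\[
\BVA:=\{u\in BV(\R^N):\ u^*\in L^1(\R^N,|\Div\A|)\},
\]
which contains $BV(\R^N)\cap L^\infty(\R^N)$.

\subsection{The pairing}

For $u\in\BVA$, formula \eqref{f:pair} defines a distribution $(\A,Du)$. It is
linear in $u$, by (B1) and Lemma~\ref{l:ac}.

\begin{proposition}\label{p:bound}
If $u\in\BVA$, then $(\A,Du)$ and $\Div(u\A)$ are finite measures, and
\begin{equation}\label{f:bound}
|(\A,Du)|\le M\,|Du| .
\end{equation}
Moreover, for every Borel set $B$, as $k\to\infty$,
\begin{equation}\label{f:trunc}
(\A,DT_k(u))(B)\to(\A,Du)(B),\qquad \Div(T_k(u)\A)(B)\to\Div(u\A)(B).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $u$ is bounded, and let $u_\eps:=\rho_\eps*u$. We pass to the
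limit in the identity $\Div(u_\eps\A)-u_\eps\Div\A=\A\cdot\nabla u_\eps$, using
(B1), Lemma~\ref{l:ac} and dominated convergence. For
$\varphi\in C_c^\infty(\R^N)$ this gives
\begin{equation}\label{f:moll}
\langle(\A,Du),\varphi\rangle
=\lim_{\eps\to0}\int\varphi\A\cdot\nabla u_\eps\,dx
=\lim_{\eps\to0}\int\rho_\eps*(\varphi\A)\cdot dDu .
\end{equation}
Since $|\rho_\eps*(\varphi\A)|\le M\rho_\eps*|\varphi|$, the limit has modulus
at most $M\int|\varphi|\,d|Du|$. This proves \eqref{f:bound}.

In general, let $u_k:=T_k(u)$. We have $u_k^*\to u^*$ and $|u_k^*|\le|u^*|$
$\hh$-a.e., because
\[
|T_k(a)+T_k(b)|=|T_k(a)-T_k(-b)|\le|a+b|.
\]
Thus $u_k^*\to u^*$ in $L^1(|\Div\A|)$. Since also $u_k\to u$ in $L^1(\R^N)$,
we get $(\A,Du_k)\to(\A,Du)$ as distributions. By the bounded case,
$(\A,Du_k)=\theta_k|Du|$ with $|\theta_k|\le M$. As $C_c^\infty$ is dense in
$L^1(|Du|)$, the functions $\theta_k$ converge weakly$^*$ in $L^\infty(|Du|)$ to
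some $\theta$, with $|\theta|\le M$ and $(\A,Du)=\theta|Du|$. This proves
\eqref{f:bound}. Testing with $\chi_B$ gives the first limit in \eqref{f:trunc},
and adding $\int_Bu_k^*\,d\Div\A$ gives the second.
\end{proof}

\subsection{Normal traces}\label{ss:tr}

We use the same definition as \cite{ACM,CD}. For a bounded open set $G$ of class
$C^1$, consider the distribution
\[
\varphi\mapsto\int_G\A\cdot\nabla\varphi\,dx+\int_G\varphi\,d\Div\A ,
\]
that is, $\chi_G\Div\A-\Div(\chi_G\A)$. It is supported in $\partial G$. By
Proposition~\ref{p:bound} and Lemma~\ref{l:ac}, it is a measure absolutely
continuous with respect to $\hh\res\partial G$. Its density is denoted by
$\Tr(\A,\partial G)$.

Up to an $\hh$-null set, a rectifiable set $\Sigma$ oriented by $\nu$ is a
countable disjoint union of Borel sets
$N_i\subset\partial G_i^+\cap\partial G_i^-$, where $G_i^\pm$ is a bounded open
set of class $C^1$ with interior normal $\pm\nu$ on $N_i$. The normal traces
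$\alpha^\pm=\Tr^\pm(\A,\Sigma)$ are defined on $N_i$ by
$\alpha^\pm:=\mp\Tr(\A,\partial G_i^\pm)$. Since $N_i$ does not meet the open
sets $G_i^\pm$, this definition amounts to
\begin{equation}\label{f:deftr}
\Div(\chi_{G_i^\pm}\A)=\pm\alpha^\pm\,\hh\qquad\text{on }N_i .
\end{equation}
We fix any choice of the sets $N_i$ and $G_i^\pm$. We do not need to know that
$\alpha^\pm$ are independent of this choice; see Remark~\ref{r:indep}.

\section{Locality and characterization of the pairing}\label{s:loc}

\begin{lemma}[Locality]\label{l:key}
Let $v,w\in\BVA$, let $B$ be a Borel set, and let $f\colon B\to\R$ be a
$|Dw|$-summable Borel function. If $Dv=f\,Dw$ on $B$, then
$(\A,Dv)=f\,(\A,Dw)$ on $B$.
\end{lemma}

\begin{proof}
All measures are restricted to $B$. Let $\sigma:=(\A,Dv)-f\,(\A,Dw)$. For every
constant $c$ we have
\[
\sigma=(\A,D(v-cw))-(f-c)\,(\A,Dw),\qquad D(v-cw)=(f-c)\,Dw ,
\]
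so \eqref{f:bound} gives $|\sigma|\le2M\,|f-c|\,|Dw|$. Given $\delta>0$, use
this inequality with $c=j\delta$ on the set $\{j\delta\le f<(j+1)\delta\}$, and
sum over $j\in\mathbb Z$. We obtain $|\sigma|(B)\le2M\delta\,|Dw|(B)$. Since
$\delta$ is arbitrary, $\sigma=0$.
\end{proof}

\begin{proposition}\label{p:jump}
Let $v\in\BVA$, let $\Sigma$ be an oriented rectifiable set, and let
$\alpha^\pm:=\Tr^\pm(\A,\Sigma)$. Then, on $\Sigma$,
\begin{align}
(\A,Dv)&=\frac{\alpha^++\alpha^-}{2}\,(v^+-v^-)\,\hh, \label{f:jpair}\\
\Div(v\A)&=(\alpha^+v^+-\alpha^-v^-)\,\hh. \label{f:jdiv}
\end{align}
\end{proposition}

\begin{proof}
None of these measures charges $\hh$-null sets, so it suffices to argue on a
single $N_i$. Let $w_\pm:=\chi_{G_i^\pm}$. On $N_i$ we have $w_\pm^*=1/2$ and
$Dw_\pm=\pm\nu\,\hh$. Hence $(\A,Dw_-)=-(\A,Dw_+)$ by Lemma~\ref{l:key}, and
\eqref{f:deftr} becomes
\[
\tfrac12\Div\A\pm(\A,Dw_+)=\pm\alpha^\pm\,\hh .
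\]
The sum and the difference of these two identities give
\[
\Div\A=(\alpha^+-\alpha^-)\,\hh,\qquad
(\A,Dw_+)=\tfrac12(\alpha^++\alpha^-)\,\hh .
\]
By (B2) we have $Dv=(v^+-v^-)\,Dw_+$ on $N_i$, so Lemma~\ref{l:key} yields
\eqref{f:jpair}. Adding
$v^*\Div\A=\frac12(v^++v^-)(\alpha^+-\alpha^-)\,\hh$, we get \eqref{f:jdiv}.
\end{proof}

This is all that Section~\ref{s:GG} requires. The rest of the present section is
not used there.

\begin{remark}\label{r:indep}
Let $\hat N_j$, $\hat G_j^\pm$ be a second choice of sets in
Section~\ref{ss:tr}, producing traces $\hat\alpha^\pm$. Formula \eqref{f:jdiv}
with $v=\chi_{\hat G_j^\pm}$ reads $\pm\hat\alpha^\pm\hh=\pm\alpha^\pm\hh$ on
$\hat N_j$. Thus the normal traces depend only on $\A$, $\Sigma$ and $\nu$, as
was first shown in \cite{ACM}.
\end{remark}

If $(\A,Du)=\theta|Du|$, the absolutely continuous, jump and Cantor parts of the
pairing are $\theta|D^au|$, $\theta|D^ju|$ and $\theta|D^cu|$. We now recover
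their description, given in \cite[Theorems~3.3 and~4.12]{CD}. Part (i) goes back
to \cite{CF}.

\begin{theorem}\label{t:dec}
Assume \eqref{f:hyp}. Then $(\A,Du)$ is a Radon measure in $\Omega$, and
\begin{itemize}
\item[(i)] $(\A,Du)^a=\A\cdot\nabla u\,\LLN$;
\item[(ii)] $(\A,Du)^j=\frac12\left[\Tr^+(\A,J_u)+\Tr^-(\A,J_u)\right]
(u^+-u^-)\,\hh\res J_u$;
\item[(iii)] $(\A,Du)^c=\widetilde{\A}\cdot D^cu$, provided that
$|D^cu|(S_{\A})=0$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{p:bound}, and (ii) is
\eqref{f:jpair} with $\Sigma=J_u$. Since $\LLN(S_{\A})=0$ and
$\widetilde{\A}=\A$ $\LLN$-a.e., both (i) and (iii) follow from
\begin{equation}\label{f:off}
(\A,Du)=\widetilde{\A}\cdot Du\qquad\text{on }\R^N\setminus S_{\A}.
\end{equation}
To prove this, let $u$ be bounded. At every point outside $S_{\A}$ we have
$\rho_\eps*(\varphi\A)\to\varphi\widetilde{\A}$, so \eqref{f:moll} and dominated
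convergence give
\[
\Big|\langle(\A,Du),\varphi\rangle
-\int_{\R^N\setminus S_{\A}}\varphi\,\widetilde{\A}\cdot dDu\Big|
\le M\int_{S_{\A}}|\varphi|\,d|Du|
\qquad\forall\varphi\in C_c^\infty(\R^N).
\]
The measure acting on $\varphi$ in the left-hand side is therefore concentrated
on $S_{\A}$, which is \eqref{f:off}.

For general $u$, evaluate \eqref{f:off} for $T_k(u)$ on a Borel set disjoint
from $S_{\A}$, and let $k\to\infty$. The left-hand side converges by
\eqref{f:trunc}. So does the right-hand side: since $|DT_k(u)|\le|Du|$ and
$DT_k(u)\to Du$ as distributions, the densities of $DT_k(u)$ with respect to
$|Du|$ converge weakly$^*$ in $L^\infty(|Du|)$ to that of $Du$.
\end{proof}

\section{The Gauss--Green formula}\label{s:GG}

We orient $\partial^*E$ by the interior normal $\nu_E$. We denote by $u^\pm$ the
traces of $u$ on $\partial^*E$, so that $u^\pm=\widetilde u$ outside $S_u$, and
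we set $\alpha^\pm:=\Tr^\pm(\A,\partial^*E)$.

\begin{theorem}\label{t:GG}
Suppose that $\A\in\DM_\loc(\R^N)$, $u\in BV_\loc(\R^N)$ and
$u^*\in L^1_\loc(\R^N,|\Div\A|)$. For every bounded set $E$ of finite perimeter,
\begin{gather}
\int_{E^1}u^*\,d\Div\A+\int_{E^1}(\A,Du)
=-\lim_{k\to\infty}\int_{\partial^*E}\alpha^+T_k(u^+)\,d\hh, \label{f:GG3}\\
\int_{E^1\cup\partial^*E}u^*\,d\Div\A+\int_{E^1\cup\partial^*E}(\A,Du)
=-\lim_{k\to\infty}\int_{\partial^*E}\alpha^-T_k(u^-)\,d\hh. \label{f:GG4}
\end{gather}
Each of the formulas \eqref{f:GG1}, \eqref{f:GG2} holds, with a summable
boundary integrand, as soon as its right-hand side is defined as a Lebesgue
integral in $[-\infty,+\infty]$. This is always the case if $u$ is locally
bounded.
\end{theorem}

\begin{remark}
The hypotheses are exactly those of \cite[Theorem~5.1]{CD}, where the boundary
integrals are also obtained as limits of truncations. Their summability is not
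automatic. A failure of summability on jump sets is exhibited in
\cite[Section~3]{CDM}, and \cite[Theorem~6.15]{Gat} adds the assumption that
$u^\pm$ are summable on $\partial^*E$. Example~\ref{e:pv} shows that the limits
in \eqref{f:GG3}--\eqref{f:GG4} cannot be dispensed with, even for a constant
field.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:GG}]
As explained in Section~\ref{ss:dm}, we may assume that $\A\in\DM$ and
$u\in\BVA$. By \eqref{f:pair}, the two left-hand sides are $\Div(u\A)(E^1)$ and
$\Div(u\A)(E^1\cup\partial^*E)$.

\smallskip\noindent
\textsl{Step 1: $u$ bounded.}
We claim that
\begin{equation}\label{f:leib}
\Div(\chi_Eu\A)=\Div(u\A)\res E^1+\alpha^+u^+\,\hh\res\partial^*E .
\end{equation}
On $\partial^*E$, this is \eqref{f:jdiv} for $v=\chi_Eu$, whose traces are
$v^+=u^+$ and $v^-=0$. Outside $\partial^*E$, we apply Proposition~\ref{p:bound}
to the field $u\A\in\DM$ and the function $\chi_E$. It shows that
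$\Div(\chi_Eu\A)-\chi_E^*\Div(u\A)$ is concentrated on $\partial^*E$. By (B3)
and Lemma~\ref{l:ac}, we have $\chi_E^*=\chi_{E^1}$ at $|\Div(u\A)|$-a.e.\ point
outside $\partial^*E$. This proves \eqref{f:leib}.

Testing \eqref{f:leib} with cut-off functions that equal $1$ near $\overline E$
and increase to $1$ on $\R^N$, we get
\[
\Div(u\A)(E^1)=-\int_{\partial^*E}\alpha^+u^+\,d\hh ,
\]
which is \eqref{f:GG1}. Next, \eqref{f:jdiv} for $v=u$ gives
\[
\Div(u\A)(\partial^*E)=\int_{\partial^*E}(\alpha^+u^+-\alpha^-u^-)\,d\hh .
\]
Both integrands are summable, since they are densities of finite measures. The
sum of the two identities is \eqref{f:GG2}.

\smallskip\noindent
\textsl{Step 2: general $u$.}
Apply Step~1 to $T_k(u)$, whose traces are $T_k(u^\pm)$, and let $k\to\infty$.
By \eqref{f:trunc}, we obtain \eqref{f:GG3} and \eqref{f:GG4}.

The positive and negative parts of $\alpha^+T_k(u^+)$ increase to those of
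$\alpha^+u^+$, and the difference of their integrals has a finite limit. By
monotone convergence, if one of the two parts of $\alpha^+u^+$ is summable, then
so is the other, and \eqref{f:GG3} becomes \eqref{f:GG1}. The same argument
applies to $\alpha^-u^-$.
\end{proof}

\begin{example}\label{e:pv}
In $\R^2$ take $\A\equiv(1,0)$, $u(x):=|x|^{-1/2}$ and
\[
E:=\bigcup_{j\ge1}R_j,\qquad R_j:=(4^{-j},2\cdot4^{-j})\times(0,j^{-2}).
\]
Then $\Div\A=0$, $u\in W^{1,1}_\loc(\R^2)$, and $E$ is bounded and has finite
perimeter, so Theorem~\ref{t:GG} applies. The traces $\alpha^\pm=\A\cdot\nu_E$
equal $1$ on the left side of $R_j$ and $-1$ on its right side. Each of these
sides has length $j^{-2}$ and lies in $\{|x|\le2j^{-2}\}$, so the integral of
$u$ over it is at least $1/(\sqrt2\,j)$. Hence the positive and the negative
parts of $\alpha^\pm u^\pm$ both have infinite integral over $\partial^*E$.
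\end{example}

\end{document}
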